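# Sparse super-resolution: the worst support, the sharp minimax rate, and a polynomial-time estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a sparse vector on a grid from its noisy low frequencies. We prove the conjecture of Demanet and Nguyen that, for every sparsity and every bandwidth, the worst-conditioned support is a block of consecutive points. It follows that, at noise level $\sigma$ and super-resolution factor $\mathrm{SRF}\ge2$, the minimax error for $k$ spikes is $k^{-1/4}\cot(\pi/(4\,\mathrm{SRF}))^{2k-1}\sigma$ up to absolute constants. We then give a polynomial-time estimator with error $O((8\,\mathrm{SRF}/\pi)^{2k-1}\sigma)$, with no assumption on separation, signs or amplitudes. A localized version has error $(C\,\mathrm{SRF})^{2r-1}\sigma$ on signals of Rayleigh index $r$, however many spikes they have. This closes the exponent gap in Donoho's 1992 theorem and answers a question of Morgenshtern and Candès.

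## 1. Introduction

### 1.1 The problem

For an interval $I$, write $\operatorname{avg}_I$ for the mean over $I$ and $\|g\|_I^2=\operatorname{avg}_I|g|^2$. Norms of sequences are $\ell^2$ norms. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $\operatorname{sinc}u=(\sin u)/u$.

Let $\chi_t(\theta)=e^{it\theta}$, $\mathcal Fx=\sum_{t\in\mathbb Z}x_t\chi_t$ and $I_y=[-\pi y,\pi y]$. Fix $0<y<1$. We observe
$$f=\mathcal Fx+\eta\quad\text{on } I_y,\qquad \|\eta\|_{I_y}\le\sigma .$$
The Rayleigh length is $\mathrm{SRF}=1/y$ grid steps. The minimax error on a class $\mathcal X$ is
$$E(\mathcal X,\sigma)=\inf_{\hat x}\ \sup_{x\in\mathcal X,\ \|\eta\|_{I_y}\le\sigma}\|\hat x(f)-x\|.$$
We consider two classes of complex sequences.

- $\Sigma_k$ consists of the sequences with at most $k$ nonzero entries.
- $\mathcal D_{r,\beta}$ consists of the $x\in\ell^2(\mathbb Z)$ with at most $r$ nonzero entries in every half-open interval of length $\beta r\cdot\mathrm{SRF}$. For $\beta=4$ this is Donoho's class of Rayleigh index $r$ [9].

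For finite $T\subset\mathbb Z$, the Gram matrix of $(\chi_t)_{t\in T}$ is $G_T=(\operatorname{sinc}\pi y(s-t))_{s,t\in T}$. Put
$$\lambda(T)=\lambda_{\min}(G_T),\qquad \varepsilon_n(y)^2=\inf_{|T|=n}\lambda(T).$$
Demanet and Nguyen [7, Theorem 1] showed, by an argument valid for any dictionary, that
$$\frac{\sigma}{2\varepsilon_{2k}}\le E(\Sigma_k,\sigma)\le\frac{2\sigma}{\varepsilon_{2k}}. \tag{1}$$
Their upper bound uses exhaustive search over supports.

### 1.2 What was known

**The worst support and the rate.** It is proved in [7] that consecutive points minimize $\lambda(T)$ when $y$ is below an unspecified threshold depending on $n$. This gives $E(\Sigma_k,\sigma)$ the order $\mathrm{SRF}^{2k-1}\sigma$, with constants depending on $k$. The authors conjectured that the restriction on $y$ is unnecessary, and that the constants are independent of $k$.

For consecutive points, Slepian [20] had found the asymptotics of $\lambda(T)$. For arbitrary supports, Li and Liao [14] and Batenkov and Goldman [5] gave explicit bounds, which leave a gap exponential in $k$. For submatrices of the discrete Fourier matrix, Barnett [3] and Shah and Urschel [19] studied the exponential rate of ill-conditioning. The latter determined it for square contiguous submatrices and deduced the worst rate over all submatrices with contiguous columns. Abreu and Speckbacher [1] recently proved a continuous analogue of the worst-support conjecture, due to Donoho and Stark. Their proof uses a second variation in the endpoints of a set, which is not available on a grid.

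**Donoho's exponent.** Donoho [9] proved
$$c_r\,\mathrm{SRF}^{2r-1}\sigma\le E(\mathcal D_{r,4},\sigma)\le C_r\,\mathrm{SRF}^{2r+1}\sigma,$$
and [7] asks for this gap to be closed. Sharp exponents are known for finitely many separated clusters [4, 5, 8, 14], with constants or separation conditions that depend on the total number of spikes. See also [13]. For fixed $r$, the exponent alone should also be obtainable from the Ingham-type theorem of [2], but that route gives no efficient estimator.

**Algorithms.** Efficient stable recovery is known for separated spikes [6, 16] and for positive spikes [18]. The guarantees for MUSIC, ESPRIT and Prony's method on clustered spikes [12, 14, 15] require the noise to be small relative to the smallest amplitude, so they do not bound the minimax error. Whether polynomial time suffices for $\Sigma_k$ is left open in [7]. Morgenshtern and Candès [18, §6] ask whether any computationally feasible algorithm is stable on complex signals of Rayleigh index $r>1$.

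### 1.3 Results

**Theorem 1 (the worst support).**

(a) *Let $0<y<1$ and $n\ge1$. Among all $n$-element sets $T\subset\mathbb Z$, $\lambda_{\min}(G_T)$ is smallest exactly when $T$ consists of consecutive integers. The same sets, and only they, maximize $\lambda_{\max}(G_T)$.*

(b) *Restrict the $N\times N$ discrete Fourier matrix to $p$ consecutive rows, $1\le p<N$. Among all choices of $n$ columns, consecutive columns minimize the least eigenvalue of the Gram matrix and maximize the greatest.*

Part (a) is the first conjecture of [7]. It identifies $\varepsilon_n^2$ exactly as the least eigenvalue of the normalized $n\times n$ prolate matrix. Letting $N\to\infty$ in (b) with $p$ fixed recovers the circle theorem [1, Theorem 2.1], from which the Donoho–Stark conjecture follows.

**Theorem 2 (the sharp rate).** *Uniformly in $n,k\ge1$ and $0<y\le1/2$,*
$$\varepsilon_n(y)\asymp n^{1/4}\Big(\tan\frac{\pi y}4\Big)^{n-1},\qquad E(\Sigma_k,\sigma)\asymp k^{-1/4}\Big(\cot\frac{\pi}{4\,\mathrm{SRF}}\Big)^{2k-1}\sigma .$$

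In this range $\cot(\pi/(4\,\mathrm{SRF}))>1.2\,\mathrm{SRF}$. So the second conjecture of [7] is false as stated, as Slepian's asymptotics already indicate, and Theorem 2 is its correct form.

Statements about running time assume that the support lies in a known window of $N$ grid points. The input is then the $N$ correlations of $f$ with the $\chi_t$. *Polynomial time* means a number of arithmetic operations polynomial in $N$, in $k$ or $r$, in $\log\mathrm{SRF}$, and in the number of digits of accuracy.

**Theorem 3 (polynomial time).** *For every $0<y<1$ there is a polynomial-time estimator, which does not use $\sigma$, such that for all $x\in\Sigma_k$ supported in the window,*
$$\|\hat x-x\|\lesssim\Big(\cot\frac{\pi}{8\,\mathrm{SRF}}\Big)^{2k-1}\sigma\le\Big(\frac8\pi\,\mathrm{SRF}\Big)^{2k-1}\sigma .$$

The exponent is optimal and the bound does not depend on $N$. The bound does not match the constant in Theorem 2. For $\mathrm{SRF}\ge2$ it is within a factor $O(5^k)$ of the minimax error. It is within $O(k^{1/4})$ of the minimax error at half the bandwidth.

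**Theorem 4 (Donoho's class).** *Let $\beta>2$. There is a constant $C_\beta$ such that, for all $r\ge1$ and $\mathrm{SRF}\ge2$,*
$$\mathrm{SRF}^{2r-1}\sigma\lesssim E(\mathcal D_{r,\beta},\sigma)\le(C_\beta\,\mathrm{SRF})^{2r-1}\sigma .$$
*The upper bound is attained by an estimator that does not use $\sigma$ and runs in polynomial time on finite windows. If $\beta<2$, the minimax error is infinite for all large $\mathrm{SRF}$.*

The proof of Theorem 1 compares a worst set $T$ with its shift $T+1$, which is equally bad. The points that enter and leave under the shift alternate along the line. An exchange inequality then shows that swapping any one entering point for any one leaving point again gives a worst set. This forces $T$ to be an interval.

## 2. An exchange inequality

Let $X\subset\mathbb R$ be finite. Call a real symmetric matrix $M$ indexed by $X$ *integrable* if there are nonzero vectors $P_s\in\mathbb R^2$ with
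$$(s-t)M_{st}=P_s\wedge P_t\qquad(s,t\in X), \tag{2}$$
where $\wedge$ is the $2\times2$ determinant. The diagonal of $M$ is unrestricted. With $D=\operatorname{diag}(s)_{s\in X}$ and $P(u)=\sum_s u_sP_s$, condition (2) gives
$$u^{\mathsf T}(DM-MD)u'=P(u)\wedge P(u'). \tag{3}$$
In particular, $P(u)=0$ implies $MDu=DMu$.

We write $M[u]=u^{\mathsf T}Mu$, $M_S$ for a principal submatrix, and $T-b+a$ for $(T\setminus\{b\})\cup\{a\}$. Vectors on subsets of $X$ are extended by zero.

**Proposition 5.** *Let $X=T\sqcup A$ and $B\subset T$, where $|A|=|B|\ge1$ and the points of $A$ and $B$ alternate along the line. Let $M$ be integrable. Suppose that $M_T$ is positive semidefinite and that its kernel is spanned by a vector $w$ with no zero entry on $T$. For $a\in A$ and $b\in B$ put*
$$S_{ab}=\min\{M[u]:\ \operatorname{supp}u\subset T-b+a,\ u_a=1\}.$$
*Then there are weights $\gamma_{ab}>0$ such that every real $u$ supported in $(T\setminus B)\cup A$ satisfies*
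$$M[u]\ \ge\ \sum_{a\in A}\sum_{b\in B}\gamma_{ab}\,S_{ab}\,u_a^2. \tag{4}$$

The matrix $M_{T\setminus\{b\}}$ is positive definite. So $S_{ab}$ is a Schur complement, and the minimum is attained.

**Proof.** *Step 1: an identity for rational functions.* Let
$$\Theta(z)=\frac{\prod_{a\in A}(z-a)}{\prod_{b\in B}(z-b)}=1+\sum_{b\in B}\frac{\alpha_b}{z-b},\qquad \frac1{\Theta(z)}=1+\sum_{a\in A}\frac{\alpha_a}{z-a}.$$
Because $A$ and $B$ alternate, all the $\alpha_a$ have one sign and all the $\alpha_b$ have the other. Define
$$\gamma_{ab}=-\frac{\alpha_a\alpha_b}{(a-b)^2}>0.$$

Let $\mathcal R$ be the space of functions $\sum_{s\in X}c_s/(z-s)$ with real $c_s$ and $\sum c_s=0$. It contains
$$d_{ab}=\frac1{z-a}-\frac1{z-b},\qquad h_a=\frac{\alpha_a\Theta(z)}{(z-a)^2},\qquad g_{aa'}=\frac{\Theta(z)}{(z-a)(z-a')}\quad(a\ne a').$$
The function $h_a$ has residue $1$ at $a$, and its other poles lie in $B$. All poles of $g_{aa'}$ lie in $B$.

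Differentiating the expansion of $1/\Theta$ gives $\sum_a h_a=\Theta'/\Theta$. Hence
$$h_a\sum_{a'}h_{a'}=\frac{\alpha_a\Theta'(z)}{(z-a)^2}=\sum_b\gamma_{ab}d_{ab}^2 .$$
Also $h_ah_{a'}=\alpha_a\alpha_{a'}g_{aa'}^2$ for $a\ne a'$. Therefore, for all real $v_a$,
$$\Big(\sum_a v_ah_a\Big)^2=\sum_{a,b}\gamma_{ab}v_a^2\,d_{ab}^2-\sum_{a<a'}\alpha_a\alpha_{a'}(v_a-v_{a'})^2\,g_{aa'}^2 . \tag{5}$$

*Step 2: a reduction.* For $a\in A$ put
$$F_a=(Mw)_a=P_a\wedge\sum_{t\in T}\frac{w_tP_t}{a-t}.$$
The sum is a nonzero rational function of $a$. So arbitrarily small changes of the points $a\in A$ and the vectors $P_a$ make every $F_a$ nonzero. In making these changes we keep the diagonal of $M$ and redefine its other entries by (2). Then $M_T$ is unchanged, and both sides of (4) vary continuously. We may therefore assume that all $F_a\neq0$.

*Step 3: a bilinear form on $\mathcal R$.* For $u\in\mathbb R^X$ let
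$$R_u(z)=\sum_{s\in X}\frac{c_s(u)}{z-s},\qquad c_s(u)=u_s(Mw)_s-w_s(Mu)_s .$$
Since $M$ is symmetric, $R_u\in\mathcal R$. Its residue is $F_au_a$ at $a\in A$ and $-w_t(Mu)_t$ at $t\in T$. Thus $R_u=0$ exactly when $u\in\mathbb Rw$. As $\dim\mathcal R=|X|-1$, the map $u\mapsto R_u$ is onto. Define
$$\mathcal N(R_u,R_{u'})=u_A^{\mathsf T}M_Au'_A-u_T^{\mathsf T}M_Tu'_T=\sum_{a\in A}u_a(Mu')_a-\sum_{t\in T}(Mu)_tu'_t . \tag{6}$$
The first expression shows that $\mathcal N$ is well defined and symmetric.

We claim that there is a linear functional $\mathcal L$ with
$$\mathcal N(R,R')=\mathcal L(RR')\qquad(R,R'\in\mathcal R). \tag{7}$$
This is a variant of the classical link between Loewner and Hankel matrices [10].

By (3), the coefficient of $z^{-2}$ in $R_u$ at infinity is
$$\sum_s s\,c_s(u)=u^{\mathsf T}(DM-MD)w=P(u)\wedge P(w).$$
This coefficient is nonzero for $d_{ab}$, so $P(w)\ne0$.

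Suppose $R\in\mathcal R$ is $O(z^{-3})$, and write $R=R_u$. Then $P(u)$ is a multiple of $P(w)$. After subtracting a multiple of $w$ from $u$, we have $P(u)=0$. Hence $MDu=DMu$, so $c_s(Du)=s\,c_s(u)$ and $R_{Du}=zR$. If $R'=R_{u'}$ is another such function, with $P(u')=0$, then (6) gives
$$\mathcal N(zR,R')=\sum_{a\in A}a\,u_a(Mu')_a-\sum_{t\in T}t\,(Mu)_tu'_t=\mathcal N(R,zR').$$
So in the basis $z^i/\prod_{s\in X}(z-s)$, $0\le i\le|X|-2$, the $(i,j)$ entry of $\mathcal N$ depends only on $i+j$. This proves (7).

*Step 4: three properties of $\mathcal L$.*

(i) $\mathcal L(g_{aa'}^2)\le0$. Indeed, $g_{aa'}$ has no pole in $A$, so it equals $R_u$ for some $u$ with $u_A=0$. Now use (6).

(ii) $F_a^2\,\mathcal L(d_{ab}^2)=S_{ab}$. Let $u$ attain the minimum defining $S_{ab}$. Then $u_b=0$, and $Mu$ vanishes on $T\setminus\{b\}$. So $R_u$ has poles only at $a$ and $b$, which gives $R_u=F_ad_{ab}$. By (6), $\mathcal N(R_u,R_u)=(Mu)_a=M[u]=S_{ab}$.

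(iii) Let $u$ be supported in $(T\setminus B)\cup A$, and put $R=\sum_aF_au_ah_a$. Then $M[u]\ge\mathcal L(R^2)$. To see this, write $R=R_{u'}$. The residues of $R$ show that $u'_A=u_A$ and that $Mu'$ vanishes on $T\setminus B$. Hence $u^{\mathsf T}Mu'=\sum_{a}u'_a(Mu')_a$. Since $u-u'$ is supported in $T$,
$$0\le M[u-u']=M[u]-\sum_{a\in A}u'_a(Mu')_a+\sum_{t\in T}u'_t(Mu')_t=M[u]-\mathcal L(R^2).$$

Now apply $\mathcal L$ to (5) with $v_a=F_au_a$. Since $\alpha_a\alpha_{a'}>0$, properties (i)–(iii) give (4). ∎

## 3. Proof of Theorem 1

**Part (a), least eigenvalue.** Every matrix $G_X-\mu\,\mathrm{Id}$ is integrable, with
$$P_s=(\pi y)^{-1/2}(\sin\pi ys,\ \cos\pi ys).$$
Put $\mu_n=\varepsilon_n^2$ and $\mu_0=\infty$. Clearly $\mu_n\le\mu_{n-1}$. We use the following observation.

$(*)$ If $\mu_n<\mu_{n-1}$, $|T|=n$ and $\lambda(T)=\mu_n$, then a nonzero vector in the kernel of $G_T-\mu_n\mathrm{Id}$ has no zero entry. Consequently this kernel is one-dimensional.

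We prove by induction on $n$ that $\mu_n<\mu_{n-1}$ and that the minimizers are exactly the intervals. The case $n=1$ is trivial. Let $n\ge2$ and $M=G-\mu_n\mathrm{Id}$.

*Strict monotonicity.* Suppose $\mu_n=\mu_{n-1}$, and let $Y=\{1,\dots,n-1\}$. By induction and $(*)$, the kernel of $M_Y$ is spanned by a vector $w$ with no zero entry. Let $w'$ be its shift to $Y+1$.

The matrix $M_{\{1,\dots,n\}}$ is positive semidefinite and $M[w]=M[w']=0$, so both vectors lie in its kernel. By (3), $P(w')\wedge P(w)=0$. But $P(w')$ is $P(w)$ rotated through the angle $\pi y\in(0,\pi)$. Hence $P(w)=0$.

It follows that $M_YDw=DM_Yw=0$, so $Dw$ is a multiple of $w$. This forces $|Y|=1$, and then $P(w)=w_1P_1\ne0$, a contradiction.

*Existence of minimizers.* Suppose two neighbouring points of $T$ are at distance $\ell$. Splitting $G_T$ into two blocks there gives
$$\lambda(T)\ge\mu_{n-1}-\frac{n}{\pi y\ell}.$$
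So, up to translation, only finitely many $T$ have $\lambda(T)<(\mu_n+\mu_{n-1})/2$. Thus minimizers exist and have bounded diameter.

*Exchange.* Let $T$ be a minimizer, with kernel vector $w$. Put $B=T\setminus(T+1)$ and $A=(T+1)\setminus T$. The points of $B$ start the maximal runs of consecutive integers in $T$, and the points of $A$ come just after these runs. So $A$ and $B$ alternate, and Proposition 5 applies.

Every $S_{ab}$ is nonnegative, because $\lambda(T-b+a)\ge\mu_n$. Let $u$ be the shift of $w$ to $T+1$. Then $M[u]=0$, and $u_a\ne0$ for all $a\in A$. So (4) forces every $S_{ab}$ to vanish. That is,
$$T-b+a\ \text{ is a minimizer for all } a\in A,\ b\in B. \tag{8}$$

If some minimizer is not an interval, choose such a $T$ with the largest diameter. Apply (8) with $b$ the first point of the last run and $a=\max T+1$. This moves the last run one step to the right. The result is a minimizer that is not an interval and has larger diameter, a contradiction. The induction is complete.

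**Part (b), least eigenvalue.** Index the columns by $t\in\{0,\dots,N-1\}$, and put $\phi_t=\frac\pi N\big(t-\frac{N-1}2\big)\in(-\frac\pi2,\frac\pi2)$. Up to scaling and conjugation by a diagonal unitary matrix, the Gram matrix has off-diagonal entries
$$\frac{\sin p(\phi_s-\phi_t)}{\sin(\phi_s-\phi_t)}=\frac{P_s\wedge P_t}{\tan\phi_s-\tan\phi_t},\qquad P_t=\frac{(\sin p\phi_t,\ \cos p\phi_t)}{\cos\phi_t}.$$
It is therefore integrable with respect to the increasing points $\tan\phi_t$. Define $\lambda(T)$ and $\mu_n$ as before. Then $\lambda(T)$ is invariant under cyclic shifts.

Enlarging an arc cannot increase $\lambda$. So we may replace $n$ by the least $n'$ with $\mu_{n'}=\mu_n$, and then $(*)$ applies. If $T\neq\mathbb Z_N$, the sets $A$ and $B$ defined by the cyclic shift alternate around the circle, and hence along the line. Thus (8) holds.

Choose a minimizer $T$ contained in an arc that is as short as possible. After a shift, this arc is $\{0,\dots,l\}$, with $0,l\in T$. Suppose $T$ is not the whole arc. Then $l<N-1$, so $0\in B$. The first point $a$ of the arc that is missing from $T$ lies in $A$. By (8), $T-0+a\subset\{1,\dots,l\}$ is a minimizer, a contradiction.

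**Greatest eigenvalues.** By Parseval's identity, the energies of $\mathcal Fx$ on a band and on the complementary band add up to the total energy. Hence
$$y\,\lambda_{\max}(G_T^{(y)})=1-(1-y)\,\lambda_{\min}(G_T^{(1-y)}),$$
where the superscript records the bandwidth. In (b), use the complementary $N-p$ rows in the same way. ∎

## 4. Proof of Theorem 2

By (1) it suffices to estimate $\varepsilon_n$. Since $\varepsilon_1=1$, let $j=n-1\ge1$. By Theorem 1 and Parseval's identity,
$$\varepsilon_n^{-2}=\max_{0\ne g\in V_j}\frac{\|g\|_{I_1}^2}{\|g\|_{I_y}^2},\qquad V_j=\operatorname{span}\{e^{i(t-j/2)\theta}:0\le t\le j\}.$$
Put $c=\sin(\pi y/2)\le2^{-1/2}$, $\rho=\cot(\pi y/4)$ and $Z(\theta)=\sin(\theta/2)/c$. We must show that the maximum is $\asymp\rho^{2j}/\sqrt j$.

The space $V_j$ consists of the homogeneous polynomials of degree $j$ in $\cos(\theta/2)$ and $\sin(\theta/2)$. Equivalently, it consists of the functions
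$$g=p(Z)+\cos(\theta/2)\,q(Z), \tag{9}$$
where $p$ has degree at most $j$ and the parity of $j$, and $q$ has degree at most $j-1$ and the opposite parity.

For $0\le\phi\le1$ write $Z(\pi-\phi)=\cosh\tau(\phi)$ with $\tau>0$. Then $\tau(0)=\log\rho$. Since $\cosh\tau\ge\sqrt2\cos\frac12$, we have $\tau\ge\frac12$. Since $\cos^2\frac12-c^2>\frac14$,
$$-\tau'(\phi)=\frac{\sin(\phi/2)}{2\sqrt{\cos^2(\phi/2)-c^2}}\in\Big[\frac\phi4,\frac\phi2\Big].$$
Therefore
$$\rho\,e^{-\phi^2/4}\le e^{\tau(\phi)}\le\rho\,e^{-\phi^2/8}. \tag{10}$$

*Lower bound for the maximum.* Take $q=0$ and let $p$ be the Chebyshev polynomial of degree $j$. Then $|g|\le1$ on $I_y$, and $g(\pi-\phi)=\cosh j\tau(\phi)$. By (10),
$$\|g\|_{I_1}^2\gtrsim\rho^{2j}\int_0^{1}e^{-j\phi^2/2}\,d\phi\gtrsim\rho^{2j}/\sqrt j .$$

*Upper bound for the maximum.* Let $\|g\|_{I_y}=1$. The two terms in (9) have opposite parity in $\theta$, so they are orthogonal on $I_y$. On $I_y$ we have $\cos(\theta/2)\asymp1$ and $d\theta/dZ\asymp y$. Hence $\int_{-1}^1(|p|^2+|q|^2)\lesssim1$.

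Expand $p$ and $q$ in the Legendre polynomials $L_l$. The Cauchy–Schwarz inequality gives
$$|g(\theta)|^2\lesssim K(Z(\theta)),\qquad K=\sum_{l=0}^j\big(l+\tfrac12\big)L_l^2 .$$
For $\tau\ge\frac12$, Laplace's integral formula gives
$$L_l(\cosh\tau)=\frac{e^{l\tau}}\pi\int_0^\pi\Big(1-(1-e^{-2\tau})\sin^2\frac\psi2\Big)^l d\psi\le\frac{e^{l\tau}}{\pi}\int_0^\pi e^{-l\psi^2/(2\pi^2)}d\psi\lesssim\frac{e^{l\tau}}{\sqrt{l+1}}.$$
Summing a geometric series and using (10),
$$K(Z(\pi-\phi))\lesssim\rho^{2j}e^{-j\phi^2/4}\qquad(0\le\phi\le1).$$
The function $K$ is even, is at most $K(1)$ on $[-1,1]$, and increases on $[1,\infty)$. So $K(Z(\theta))\lesssim\rho^{2j}e^{-j/4}$ for $|\theta|\le\pi-1$. Integrating over $I_1$ gives $\|g\|_{I_1}^2\lesssim\rho^{2j}/\sqrt j$. ∎

## 5. The estimator

### 5.1 Estimating one coordinate

Let $J\subset[-\pi/2,\pi/2]$ be a symmetric interval. Suppose that $f=\mathcal Fx+\eta$ is known on $2J$, with $x\in\ell^2$. For a filter $u\in L^2(J)$ define
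$$\check u(s)=\operatorname{avg}_J(u\chi_s),\qquad (H_fu)(\theta)=\operatorname{avg}_{\phi\in J}f(\theta+\phi)u(\phi)\quad(\theta\in J).$$
Direct computation and the Cauchy–Schwarz inequality give
$$H_{\mathcal Fx}u=\sum_sx_s\check u(s)\chi_s,\qquad\|H_\eta u\|_J\le\sqrt2\,\|\eta\|_{2J}\|u\|_J. \tag{11}$$

Say that $v$ *isolates* $t$ from $T$ if $\check v(t)=1$ and $\check v=0$ on $T\setminus\{t\}$. Let $1\le\kappa\le\kappa'$. Call $T$ *$(\kappa,\kappa')$-regular* on $J$ if:

- every $t\in T$ is isolated from $T$ by a filter of norm at most $\kappa$;
- every other integer is isolated from $T$ by a filter of norm at most $\kappa'$.

We will use the following consequence of the Riesz representation theorem.

$(**)$ If $\|\mathcal Fc\|_J\ge\varepsilon\|c\|$ for all finitely supported $c$ on $T\cup\{t\}$, then some filter of norm at most $1/\varepsilon$ isolates $t$ from $T$.

To estimate $x_t$, we do two things.

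1. Find a minimizer $(u,\xi)$ of the convex problem
$$m_t=\min\big\{\|H_fu-\xi\chi_t\|_J:\ \check u(t)=1,\ \|u\|_J\le\kappa,\ \xi\in\mathbb C\big\}. \tag{12}$$
2. Let $\tilde x_t$ be the point nearest to $0$ in the closed disc with centre $\xi$ and radius $\kappa'm_t$.

The minimum exists by weak compactness. Step 1 is the APES filter of spectral estimation [21], with a norm constraint added. Step 2 uses the misfit $m_t$ to suppress false spikes.

**Lemma 6.** *If $x$ is supported in a $(\kappa,\kappa')$-regular set $T$, then for every $t\in\mathbb Z$,*
$$|\tilde x_t-x_t|\le3\sqrt2\,\kappa\kappa'\,\|\eta\|_{2J}.$$

**Proof.** Put $\Delta=\sqrt2\,\kappa\|\eta\|_{2J}$. Let $v$ be the isolating filter for $t$ given by regularity. By (11),
$$\operatorname{avg}_J\big(v\cdot(H_{\mathcal Fx}u-\xi\chi_t)\big)=\sum_sx_s\check u(s)\check v(s)-\xi=x_t-\xi .$$
Since $\|H_{\mathcal Fx}u-\xi\chi_t\|_J\le m_t+\Delta$, we get
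$$|x_t-\xi|\le\kappa'(m_t+\Delta).$$

If $t\notin T$, then $x_t=0$, and step 2 gives $|\tilde x_t|\le\kappa'\Delta$.

If $t\in T$, then $(v,x_t)$ is feasible in (12), and $H_fv-x_t\chi_t=H_\eta v$. So $m_t\le\Delta$, and
$$|\tilde x_t-x_t|\le\kappa'm_t+|\xi-x_t|\le3\kappa'\Delta .\qquad∎$$

**Lemma 7.** *Let $x$ and $\tilde x$ be vectors on a finite set. Suppose that $x$ has at most $k$ nonzero entries and that $|\tilde x_t-x_t|\le h$ for all $t$. Let $\hat x$ keep the $k$ entries of $\tilde x$ of largest modulus. Then $\|\hat x-x\|\le\sqrt{5k}\,h$.*

**Proof.** The kept entries contribute at most $kh^2$ to the squared error. If some $t\in\operatorname{supp}x$ is discarded, then some $s\notin\operatorname{supp}x$ is kept. So $|\tilde x_t|\le|\tilde x_s|\le h$, and $|x_t|\le2h$. The discarded entries therefore contribute at most $4kh^2$. ∎

### 5.2 Running time

Suppose $x$ is supported in a known window $W$ of $N$ points. Replace $f$ by its orthogonal projection $\mathcal Fz$ onto $\operatorname{span}\{\chi_s:s\in W\}$ in $L^2(I_y)$. This takes one linear solve and does not increase the noise.

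Now $H_fu$ depends only on $U=\check u|_W\in\mathbb C^N$. Let $\Gamma$ be the Gram matrix of $(\chi_s)_{s\in W}$ on $J$. For given $U$, the least possible value of $\|u\|_J^2$ is $U^*\Gamma^{-1}U$. Thus (12) becomes
$$\text{minimize }\big\|\Gamma^{1/2}(\operatorname{diag}(z)U-\xi\mathbf 1_{\{t\}})\big\|\quad\text{subject to}\quad U_t=1,\quad U^*\Gamma^{-1}U\le\kappa^2 .$$

This is a least-squares problem with one quadratic constraint. It is solved by standard matrix factorizations and bisection on one Lagrange multiplier [11, §6.2]. By Theorem 2, the logarithms of the condition numbers of the Gram matrices we use are polynomially bounded.

An approximate solution suffices. Suppose we use a feasible point whose misfit exceeds the minimum by $\zeta$, and we use that misfit in step 2. The proof of Lemma 6 shows that the error grows by at most $2\kappa'\zeta$. Hence all $N$ values $\tilde x_t$ can be computed in polynomial time.

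### 5.3 Proof of Theorem 3

Take $J=I_{y/2}$. By $(**)$, every set of at most $k$ integers is $(\kappa,\kappa')$-regular with
$$\kappa=1/\varepsilon_k(y/2),\qquad\kappa'=1/\varepsilon_{k+1}(y/2).$$
By Theorem 1, these two numbers are computed from two explicit Toeplitz matrices.

Compute $\tilde x_t$ for each $t$ in the window, and keep the $k$ largest. Lemmas 6 and 7 give
$$\|\hat x-x\|\le\frac{3\sqrt{10k}\ \sigma}{\varepsilon_k(y/2)\,\varepsilon_{k+1}(y/2)}.$$
By Theorem 2, the denominator is $\asymp\sqrt k\,\tan(\pi y/8)^{2k-1}$. ∎

## 6. Proof of Theorem 4

### 6.1 Lower bounds

We have $\Sigma_r\subset\mathcal D_{r,\beta}$, and $\cot(\pi y/4)>1.2/y$ for $y\le1/2$. So Theorem 2 gives $E(\mathcal D_{r,\beta},\sigma)\gtrsim\mathrm{SRF}^{2r-1}\sigma$.

Let $\beta<2$. For small $y$ there is an integer $q$ with $\beta/(2y)\le q<1/y$. Some nonzero $2\pi/q$-periodic square-integrable function vanishes on $I_y$, and its Fourier coefficients are supported in $q\mathbb Z$. Write this sequence as a difference of sequences supported in $2q\mathbb Z$ and $q+2q\mathbb Z$. These are two distinct members of $\mathcal D_{r,\beta}$ with the same data. Scaling them shows that $E=\infty$.

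### 6.2 Isolating filters

From now on $\beta>2$. Put
$$L=\frac{\beta r}y,\qquad\delta=\min\Big\{\frac12,\frac{\beta-2}7\Big\},\qquad J=I_{(1+3\delta)r/L},\qquad K=I_{\delta/L}.$$
Then $2J+K\subset I_y$, because $2+7\delta\le\beta$.

**Lemma 8.** *Suppose $T\subset\mathbb Z$ has at most $r$ points in every half-open interval of length $L$. Then $T$ is $(\kappa,\kappa')$-regular on $J$ with $\kappa=C^ry^{1-r}$ and $\kappa'=C^ry^{-r}$, where $C$ depends only on $\beta$.*

**Proof.** As in [13, 18], we split $T$ into separated sets and multiply interpolants. Taking every $r$th point in increasing order splits $T$ into sets $T_1,\dots,T_r$, each with gaps at least $L$. Fix $t\in\mathbb Z$. Each set
$$Y_i=\{t\}\cup\{s\in T_i:|s-t|\ge L\}$$
also has gaps at least $L$.

The Montgomery–Vaughan inequality [17] states that, for frequencies with gaps at least $L$ and any interval $I$,
$$\int_I\Big|\sum c_s\chi_s\Big|^2\ge\Big(|I|-\frac{2\pi}L\Big)\sum|c_s|^2 .$$
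Apply it on $J_0=I_{(1+\delta)/L}$. By $(**)$, there is a filter $v_i$ on $J_0$ that isolates $t$ from $Y_i$ and has norm at most $C_0=(1+1/\delta)^{1/2}$. The function $\check v_i$ is the Fourier transform of the measure $v_i\,d\phi/|J_0|$, whose total variation is at most $C_0$.

It remains to treat $T_*=\{s\in T:0<|s-t|<L\}$, which has at most $2r$ points. For $s\in T_*$, consider the function
$$z\mapsto\frac{\sin(\pi\delta(z-s)/L)}{\sin(\pi\delta(t-s)/L)}.$$
It equals $1$ at $t$ and $0$ at $s$. It is the Fourier transform of a measure on $K$ with total variation at most $L/(2\delta|s-t|)$.

Convolve all these measures. The result is supported in $rJ_0+2rK=J$, and it has the form $v\,d\phi/|J|$, where $v$ isolates $t$ from $T$. Since $|J|/|J_0|\le2r$, Young's inequality gives
$$\|v\|_J\le\sqrt{2r}\;C_0^r\,(2\delta)^{-2r}\prod_{s\in T_*}\frac L{|s-t|}.$$

Each point with $|s-t|\ge L/2$ contributes a factor of at most $2$ to the product. Let $l$ be the number of the other points of $T_*$. Then $l\le r$, and $l\le r-1$ if $t\in T$. These points are distinct integers, so the $i$th nearest is at distance at least $i/2$ from $t$. Hence
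$$\prod_{s\in T_*}\frac L{|s-t|}\le4^r\frac{(2L)^l}{l!}=4^r\,\frac{r^l}{l!}\Big(\frac{2\beta}y\Big)^l\le(4e)^r\Big(\frac{2\beta}y\Big)^l .$$
This proves both bounds. ∎

### 6.3 Localization

Lemmas 6 and 8 already bound the error in each coordinate. To bound the $\ell^2$ error independently of the number of spikes, we localize the data. For $j\in\mathbb Z$ put
$$W_j(s)=\operatorname{sinc}\frac{\pi\delta(s-jL)}L,\qquad f_j(\theta)=\operatorname{avg}_{\phi\in K}f(\theta+\phi)e^{-ijL\phi}\quad(\theta\in2J).$$
Then $f_j=\mathcal F(W_jx)+\eta_j$, where $\eta_j$ is defined from $\eta$ in the same way.

Parseval's identity on $[-\pi/L,\pi/L]$ gives
$$\sum_j|\eta_j(\theta)|^2=\delta^{-1}\operatorname{avg}_{\phi\in K}|\eta(\theta+\phi)|^2 .$$
Averaging over $\theta\in2J$, we obtain
$$\sum_j\|\eta_j\|_{2J}^2\le\frac{|I_y|}{\delta\,|2J|}\,\sigma^2\le\frac\beta{2\delta}\,\sigma^2. \tag{13}$$

The block $Q_j=\mathbb Z\cap[jL,(j+1)L)$ contains at most $r$ spikes, and $W_j\ge2/\pi$ on it. We define $\hat x$ on $Q_j$ in three steps:

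1. Apply the estimator of §5.1 to $f_j$ at each $t\in Q_j$, with $\kappa,\kappa'$ from Lemma 8.
2. Divide the result by $W_j(t)$.
3. Keep the $r$ largest entries in the block.

The estimator does not need to know the local noise level $\|\eta_j\|_{2J}$. So Lemmas 6 and 7 apply to each block with its own noise level:
$$\|\hat x-x\|_{\ell^2(Q_j)}\le\sqrt{5r}\cdot\frac\pi2\cdot3\sqrt2\;C^{2r}y^{1-2r}\,\|\eta_j\|_{2J}.$$
Squaring, summing over $j$ and using (13) gives $\|\hat x-x\|\le(C_\beta/y)^{2r-1}\sigma$.

On a finite window, the projection in §5.2 gives $f=\mathcal Fz$ and hence $f_j=\mathcal F(W_jz)$. So the estimator runs in polynomial time. ∎

## 7. Two extensions

**Higher dimensions.** Theorems 2 and 3 hold on $\mathbb Z^d$ with the band $I_y^d$, with implied constants depending only on $d$.

Let $\varepsilon_n^{(d)}$ be the analogue of $\varepsilon_n$. Supports on a coordinate axis give $\varepsilon^{(d)}_n\le\varepsilon_n$. Conversely, suppose the last coordinate takes $l$ values on an $n$-point set. Then each slice has at most $n-l+1$ points. Integrating first in the last frequency variable gives
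$$\varepsilon_n^{(d)}\ge\min_{1\le l\le n}\varepsilon_l\,\varepsilon_{n-l+1}^{(d-1)}.$$
Since $l(n-l+1)\ge n$, Theorem 2 and induction on $d$ give $\varepsilon_n^{(d)}\ge c_d\,\varepsilon_n$ for $y\le1/2$. Section 5 applies unchanged, with $2^{d/2}$ in place of $\sqrt2$.

**Periodic data.** The question in [18] is posed for signals on $\mathbb Z_N$, and it reduces to Theorem 4. Let $x$ be $N$-periodic. Suppose we observe
$$X_j=\sum_{t=0}^{N-1}x_te^{2\pi ijt/N}\qquad(|j|\le q)$$
with root-mean-square error at most $\sigma$. Let $y=(2q+1)/N\le1/2$, and assume that $x$ satisfies the support condition of $\mathcal D_{r,\beta}$ with $\beta>2$.

For an integer $m\ge1$ put
$$V(s)=\operatorname{sinc}\frac{\pi s}{2N}\cdot\Big(\operatorname{sinc}\frac{\pi s}{2mN}\Big)^m .$$
Then $\mathcal FV$ is supported in $[-\pi/N,\pi/N]$ modulo $2\pi$, $\|V\|^2\le2N$, and $V(s)\ge1/2$ for $|s|\le N/2$. The sequence $Vx$ lies in $\mathcal D_{r,\beta}$, and on $I_y$,
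$$\mathcal F(Vx)(\theta)=\frac1N\sum_{|j|\le q}X_j\,\mathcal FV\Big(\theta-\frac{2\pi j}N\Big).$$
The terms have disjoint supports, so the observations determine this function on $I_y$ with error at most $\sqrt2\,\sigma$. Apply Theorem 4 and divide by $V$. This recovers one period of $x$ with error at most $2\sqrt2\,(C_\beta\mathrm{SRF})^{2r-1}\sigma$.

The part of $Vx$ outside $|s|\le2mN$ has norm at most $\sqrt2\,\pi^{-m}$ times the norm of one period of $x$. Treating it as noise, we can work in a window of $4mN+1$ points, with $m$ polynomially bounded. So the running time is again polynomial.

## 8. What remains open

We do not know whether polynomial time suffices to attain the exact base $\cot(\pi/(4\,\mathrm{SRF}))$ of Theorem 2. We have not determined the best constant $C_\beta$ in Theorem 4, and we have not treated the endpoint $\beta=2$. As in [7] and [9], all our results concern spikes on a grid.

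## References

1. L. D. Abreu, M. Speckbacher, *Optimal concentration in the Paley–Wiener space*, arXiv:2607.19192.
2. C. Baiocchi, V. Komornik, P. Loreti, *Ingham–Beurling type theorems with weakened gap conditions*, Acta Math. Hungar. 97 (2002).
3. A. H. Barnett, *How exponentially ill-conditioned are contiguous submatrices of the Fourier matrix?*, SIAM Rev. 64 (2022).
4. D. Batenkov, L. Demanet, G. Goldman, Y. Yomdin, *Conditioning of partial nonuniform Fourier matrices with clustered nodes*, arXiv:1809.00658.
5. D. Batenkov, G. Goldman, *Single-exponential bounds for the smallest singular value of Vandermonde matrices in the sub-Rayleigh regime*, arXiv:2107.09326.
6. E. J. Candès, C. Fernandez-Granda, *Super-resolution from noisy data*, J. Fourier Anal. Appl. 19 (2013).
7. L. Demanet, N. Nguyen, *The recoverability limit for superresolution via sparsity*, arXiv:1502.01385.
8. N. Diab, D. Batenkov, *Spectra of multivariate Vandermonde matrices and min-max error bounds for the high-dimensional super-resolution problem*, arXiv:2610.24670.
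9. D. L. Donoho, *Superresolution via sparsity constraints*, SIAM J. Math. Anal. 23 (1992).
10. M. Fiedler, *Hankel and Loewner matrices*, Linear Algebra Appl. 58 (1984).
11. G. H. Golub, C. F. Van Loan, *Matrix Computations*, 4th ed., Johns Hopkins University Press, 2013.
12. R. Katz, N. Diab, D. Batenkov, *On the accuracy of Prony's method for recovery of exponential sums with closely spaced exponents*, Appl. Comput. Harmon. Anal. 73 (2024).
13. W. Li, *Multiscale estimates for the condition number of non-harmonic Fourier matrices*, Math. Comp. (2025).
14. W. Li, W. Liao, *Stable super-resolution limit and smallest singular value of restricted Fourier matrices*, arXiv:1709.03146.
15. W. Li, W. Liao, A. Fannjiang, *Super-resolution limit of the ESPRIT algorithm*, IEEE Trans. Inform. Theory 66 (2020).
16. A. Moitra, *Super-resolution, extremal functions and the condition number of Vandermonde matrices*, STOC 2015.
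17. H. L. Montgomery, R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974).
18. V. I. Morgenshtern, E. J. Candès, *Super-resolution of positive sources: the discrete setup*, arXiv:1504.00717.
19. R. Shah, J. Urschel, *On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices*, arXiv:2604.15135.
20. D. Slepian, *Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the discrete case*, Bell System Tech. J. 57 (1978).
21. P. Stoica, H. Li, J. Li, *A new derivation of the APES filter*, IEEE Signal Process. Lett. 6 (1999).
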